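\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{The Price of Not Knowing the Winner: Optimal Regret for $K$-Max Bandits with Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $K$-max bandit, a learner selects $K$ out of $N$ independent arms and earns the largest outcome. Often only this maximum is recorded, with or without the index of the winning arm. For general continuous distributions, the best regret bound we know of is $\widetilde O(T^{3/4})$, and it needs both the index and a smoothness condition. We prove $\sqrt T$ regret for arbitrary distributions on $[0,1]$ under both kinds of feedback, and find the dependence on $N$ and $K\le N/2$. With the index, the minimax regret is $\widetilde\Theta(\sqrt{NT})$, the same as if every selected outcome were shown. Without it, the minimax regret is $\widetilde\Theta(\sqrt{NKT})$ once $T$ exceeds a polynomial in $N$. The main idea comes from learning to bid in second-price auctions: an estimator may be arbitrarily poor where observations are rare, as long as the regret multiplies its error by the probability of an observation.
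\end{abstract}

\section{Introduction}

Many online systems try several options at once and keep the best one. A data center sends copies of a request to several servers and uses the first reply. A recommender shows a slate, and the user takes her favorite item. An ad exchange forwards an impression to a few bidders, and the highest value wins. The $K$-max bandit \cite{chen16} models the resulting learning problem. In each of $T$ rounds, the learner selects $K$ out of $N$ arms and earns the maximum of their random outcomes.

The practical difficulty is that losers leave no record. Slower copies are cancelled, and users do not rate the items they skip. An arm is therefore seen only on its good days, and what counts as a good day depends on the other selected arms.

As an example, take a server that is usually slow but occasionally very fast. Its mean is poor, yet it may be the best companion for a steady server. Arms thus cannot be ranked by one number, and the learner has to work with whole distributions, estimated from censored data. Two kinds of feedback have been studied:
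\begin{itemize}
\item \textit{Value-index}: the learner sees the maximum and the arm that attained it.
\item \textit{Value-only} (also called full-bandit): the learner sees the maximum and nothing else.
\end{itemize}

Under value-index feedback, $\widetilde O(\sqrt T)$ regret is known for finite supports, with a bound that grows with the support size \cite{wang24}. For continuous distributions with bi-Lipschitz CDFs, \cite{chen25} obtains $\widetilde O(T^{3/4})$. The same work reaches $\widetilde O(\sqrt T)$ under value-only feedback for exponential distributions. To our knowledge, it has remained open whether regret $\mathrm{poly}(N)\sqrt T$ is possible for general distributions under either feedback. We show that it is possible under both. Our contributions are as follows:
\begin{itemize}
\item \textbf{(Optimal regret with the index)} We achieve regret $O(\sqrt{NT}\log T)$ for arbitrary distributions, with one call to an offline oracle per round. A lower bound shows that seeing the losers' outcomes could save at most a logarithmic factor.
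\item \textbf{(Optimal regret without the index)} We achieve $\widetilde O(N\sqrt T)$, and also $\widetilde O(\sqrt{NKT}+N^3)$. We prove a lower bound of order $\min\{T,\sqrt{NKT}\}$. For long horizons, hiding the winner's identity therefore costs a factor $\sqrt K$ (Table~\ref{tab:rates}).
\item \textbf{(No regularity conditions)} The upper bounds need no density, no bound on the support size and no lower bound on any winning probability. They hold for every family of feasible sets.
\end{itemize}

\subsection{Related Work}

\paragraph{Learning from censored auction feedback}
Our starting point is the work of Wen, Hu, Han, Yao and Zhou \cite{wen26} on a bidder who learns the marginal value of an ad and sees the price only when she wins. We take two ideas from it. The first, due to \cite{han25}, is interval splitting: each piece of a distribution is estimated from all rounds that reveal that piece. The second, which builds on \cite{wen25}, is to accept an estimator whose error blows up at small propensities, and to arrange that the regret multiplies this error by the propensity. In our problem, the propensity is the probability that the maximum falls below a given level.

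\paragraph{$K$-max bandits}
When all selected outcomes are shown (semi-bandit feedback), \cite{chen16} gives an optimistic algorithm based on stochastic dominance. Semi-bandit learning of general monotone problems is treated in \cite{agarwal24}, with near-optimal bounds in \cite{hu26,zhuo26}. For Bernoulli arms, value-index feedback resembles the cascading bandit, whose minimax regret is $\widetilde\Theta(\sqrt{NT})$ \cite{vial22}. The works closest to ours are \cite{wang24,chen25}, described above. The algorithm of \cite{chen25} rounds outcomes to a grid and pays for the bias created by ties within a cell. We avoid the grid. Best-set identification for Bernoulli arms is studied in \cite{simchowitz16}. The probing model of \cite{guan26} has similar feedback but compares with a single arm. Limited feedback in the related prophet and Pandora problems is studied in \cite{gatmiry24,kwang26}.

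\paragraph{Full-bandit subset selection}
The expected maximum is submodular. Generic submodular bandit algorithms have regret of order $T^{2/3}$ against an approximate benchmark \cite{nie22}, and this is unavoidable in general unless one pays a factor exponential in $K$ \cite{tajdini24}. For maxima, \cite{pasteris24} obtains $\widetilde O(\sqrt{NKT})$ regret even against an adversary, but only relative to a $1-1/e$ fraction of the optimum. The $\sqrt T$ bound of \cite{dart21} assumes that the arms are totally ordered by quality. We compete with the exact optimum and assume no ordering.

\paragraph{Linear and generalized linear bandits}
Our value-only algorithm uses exponential weights with an optimal design \cite{bubeck12}, together with a leverage bonus of the kind used in \cite{bartlett08,zimmert22}. A cancellation between the information in a sample and the slope of the link function also appears in logistic bandits \cite{abeille21}. Here each level of the outcome has its own parameter vector, and the slope can be arbitrarily small.

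\subsection{Notations}
We write $[N]=\{1,\dots,N\}$, and $a_S\in\{0,1\}^N$ is the indicator vector of $S\subseteq[N]$. For a positive semidefinite matrix $A$, we write $A^+$ for its pseudo-inverse and $\|v\|_A^2=v^\top Av$. For functions $p,y$ on a finite set, $\langle p,y\rangle=\sum_Sp(S)y(S)$. Logarithms are natural. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and a tilde hides factors polylogarithmic in $N$ and $T$.

\subsection{Organization}
Section~\ref{sec:model} states the model and the results. Section~\ref{sec:index} treats value-index feedback, and Section~\ref{sec:value} treats value-only feedback. Section~\ref{sec:practice} discusses computation. The lemmas and the lower bound are proved in the appendices.

\section{Problem Formulation and Main Results}\label{sec:model}

\subsection{Problem Formulation}
The learner knows a family $\Sc$ of at least two nonempty subsets of $[N]$, each of size at most $K\le N$. The standard choice is the family of all $K$-subsets. In round $t\in[T]$, she selects $S_t\in\Sc$, each arm $i$ draws an outcome $X_{t,i}$, and she earns $M_t=\max_{i\in S_t}X_{t,i}$. She observes $M_t$ under value-only feedback. Under value-index feedback, she also observes an arm $I_t\in S_t$ with $X_{t,I_t}=M_t$.

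\begin{assumption}[Independent arms]\label{as:ind}
The outcomes are independent across arms and rounds, and $X_{t,i}$ has an unknown CDF $F_i$ on $[0,1]$.
\end{assumption}

\begin{assumption}[Ties]\label{as:tie}
If several selected arms attain the maximum, $I_t$ is the smallest of their indices.
\end{assumption}

Assumption~\ref{as:tie} is vacuous for continuous distributions and plays no role under value-only feedback. Any other known, fixed priority is covered by relabeling the arms.

Define the cumulative hazard $h_i(x)=-\log F_i(x)\in[0,\infty]$. The CDF of the maximum and the expected reward of a set $S$ are
\begin{equation}\label{eq:reward}
G_S(x)=\prod_{i\in S}F_i(x)=\exp\Big(-\sum_{i\in S}h_i(x)\Big),\qquad r(S)=\int_0^1\big(1-G_S(x)\big)\,dx .
\end{equation}
Let $S^*$ maximize $r$ over $\Sc$. The regret of an algorithm $\pi$ is
\[
R(\pi)=\E\Big[\sum_{t=1}^T\big(r(S^*)-r(S_t)\big)\Big].
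\]
Let $\Delta_{\min}$ be the smallest positive value of $r(S^*)-r(S)$. We take $T\ge3$. In the upper bounds we may also take $T\ge N$, since otherwise they follow from $R(\pi)\le T$.

\subsection{Main Results}

\begin{theorem}\label{thm:index}
Under Assumptions~\ref{as:ind}--\ref{as:tie} and value-index feedback, Algorithm~\ref{alg:index} with an exact offline oracle satisfies
\[
R(\pi)=O\Big(\min\Big\{\sqrt{NT}\log T,\ \frac{N\log^2T}{\Delta_{\min}}\Big\}\Big).
\]
With an $\alpha$-approximate oracle, $\alpha Tr(S^*)-\E\sum_tr(S_t)=O(\sqrt{NT}\log T)$.
\end{theorem}

The next theorem shows that the $\sqrt T$ rate survives when the index is hidden.

\begin{theorem}\label{thm:value}
Under Assumption~\ref{as:ind} and value-only feedback, Algorithm~\ref{alg:opt} satisfies $R(\pi)=O(N\sqrt T\log^2T)$, and Algorithm~\ref{alg:ew} satisfies
\[
R(\pi)=O\Big(\sqrt{NT\log|\Sc|}+N^3\log^6T\Big).
\]
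Here $\log|\Sc|\le K\log(eN/K)$.
\end{theorem}

Both theorems have matching lower bounds.

\begin{theorem}\label{thm:lower}
Let $K\le N/2$, and let $\Sc$ contain all $K$-subsets. For every algorithm there are Bernoulli arms on which the regret is
\begin{enumerate}
\item[(a)] $\Omega(\min\{T,\sqrt{NT}\})$, even if all selected outcomes are observed;
\item[(b)] $\Omega(\min\{T,\sqrt{NKT}\})$, under value-only feedback.
\end{enumerate}
\end{theorem}

Under value-index feedback, the bounds match up to a logarithm for every horizon. Under value-only feedback, they match up to a factor $\sqrt{\log(eN/K)}$ when $T\ge(N^5/K)\log^{12}T$. For shorter horizons, our value-only bounds leave a gap of at most $\widetilde O(\sqrt{N/K})$.

\begin{table}[ht]
\centering
\caption{Regret of $K$-Max Bandits with Arbitrary Distributions ($K\le N/2$, $T\ge NK$)}\label{tab:rates}
\begin{tabular}{ccc}
\toprule
 & Value-index & Value-only\\
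\midrule
Upper Bound (Thms.~\ref{thm:index}, \ref{thm:value}) & $\widetilde O(\sqrt{NT})$ & $\widetilde O(\min\{\sqrt{NKT}+N^3,\,N\sqrt T\})$\\
Lower Bound (Thm.~\ref{thm:lower}) & $\Omega(\sqrt{NT})$ & $\Omega(\sqrt{NKT})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Hazard Estimation from the Winner}\label{sec:index}

\subsection{One-sided Feedback and Interval Splitting}
A selected arm that loses is known to lie at or below $M_t$. Each round therefore reveals what every selected arm did on the range above $M_t$, and nothing about the range below. Higher levels receive more data, just as lower prices do under the second-price payment rule \cite{wen26}.

We split $[0,1]$ at the observed maxima, so that the number of informative rounds is constant on each piece, and we estimate the hazard of each piece with its own count. Summing the pieces gives the Nelson--Aalen estimator of survival analysis \cite{nelson72,aalen78}, run from the top down.

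\subsection{Hazard Estimation}
Let $\Phi_{t,i}=\{\tau<t:i\in S_\tau\}$. Sort these rounds in increasing lexicographic order of $(M_\tau,-I_\tau)$, and let $\rk_{t,i}(\tau)\ge1$ be the position of $\tau$. For $x\in[0,1)$, put
\[
n_{t,i}(x)=\#\{\tau\in\Phi_{t,i}:M_\tau\le x\},\qquad
\widehat h_{t,i}(x)=\sum_{\tau\in\Phi_{t,i}}\frac{\ind[I_\tau=i,\ M_\tau>x]}{\rk_{t,i}(\tau)} .
\]
The sum does not depend on the order chosen among equal pairs. With $L=8\log T$, define
\begin{equation}\label{eq:hbar}
\overline h_{t,i}(x)=\Big(\sqrt{\widehat h_{t,i}(x)}+5\sqrt{L/n_{t,i}(x)}\Big)^2,
\end{equation}
which is $\infty$ when $n_{t,i}(x)=0$.

The sets $S_\tau$ depend on earlier data, so the censoring is adaptive, and the usual analysis of this estimator does not apply. We write its error as a mixture of martingales in $\tau$, one for each interval. This avoids the sample splitting used in \cite{wen26}.

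\begin{lemma}[Confidence under adaptive censoring]\label{lem:hazard}
Fix $t$, $i$ and $x\in[0,1)$. For any algorithm, with probability at least $1-T^{-3}$, either $n_{t,i}(x)=0$ or
\[
h_i(x)\le\overline h_{t,i}(x)\le\Big(\sqrt{h_i(x)}+7\sqrt{L/n_{t,i}(x)}\Big)^2 .
\]
\end{lemma}

The function $\overline h_{t,i}$ is a nonincreasing, right-continuous step function. Hence $\overline F_{t,i}=\exp(-\overline h_{t,i})$, extended by $\overline F_{t,i}(1)=1$, is a CDF with at most $t$ atoms. Let $\overline G_{t,S}$ and $\overline r_t$ be defined from these CDFs as in \eqref{eq:reward}.

\begin{algorithm}[ht]
\caption{Optimistic Hazards (value-index feedback)}\label{alg:index}
\For{$t=1,\dots,T$}{
Compute $\overline F_{t,i}=\exp(-\overline h_{t,i})$ for all $i$ from \eqref{eq:hbar}.\\
Call the oracle to get $S_t\in\Sc$ with $\overline r_t(S_t)\ge\alpha\max_{S\in\Sc}\overline r_t(S)$.\\
Select $S_t$ and observe $(M_t,I_t)$.
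}
\end{algorithm}

\subsection{Regret Analysis}
At low levels, $n_{t,i}(x)$ may stay at zero forever, and Lemma~\ref{lem:hazard} then says nothing. This does no harm. An error in $h_i(x)$ enters the reward multiplied by $G_{S_t}(x)$, which is also the probability that $n_{t,i}(x)$ increases. The quantity that captures this is
\[
W_t(x)=G_{S_t}(x)\sum_{i\in S_t}\frac1{n_{t,i}(x)+1}.
\]

\begin{lemma}\label{lem:W}
For every $x\in[0,1)$, we have $\E\sum_tW_t(x)\le N(1+\log T)$. If the event of Lemma~\ref{lem:hazard} holds at $(t,x)$ for all arms, then $\overline G_{t,S}(x)\le G_S(x)$ for all $S$, and
\[
G_{S_t}(x)-\overline G_{t,S_t}(x)\le14\sqrt{LW_t(x)}+98LW_t(x).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $f_t$ be the Lebesgue measure of the levels $x$ at which the event of Lemma~\ref{lem:hazard} fails for some arm. Then $\E f_t\le NT^{-3}\le T^{-2}$. Put $\overline W_t=\int_0^1W_t(x)dx$. The oracle guarantee, Lemma~\ref{lem:W} and Jensen's inequality give
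\begin{align}
\alpha r(S^*)-r(S_t)&\le\alpha\int_0^1\big(\overline G_{t,S^*}-G_{S^*}\big)dx+\int_0^1\big(G_{S_t}-\overline G_{t,S_t}\big)dx\notag\\
&\le14\sqrt{L\overline W_t}+98L\overline W_t+2f_t.\label{eq:inst}
\end{align}
Summing over $t$ and using Cauchy--Schwarz yields the bound $O(\sqrt{NT}\log T+N\log^2T)$. The second term dominates only when $T\le N\log^2T$, and then the trivial bound $T$ is at most $\sqrt{NT}\log T$.

Now let $\alpha=1$ and $d_t=r(S^*)-r(S_t)$. If $d_t>0$, then $14\sqrt{L\overline W_t}\le d_t/2+98L\overline W_t/\Delta_{\min}$. So \eqref{eq:inst} gives $d_t\le392L\overline W_t/\Delta_{\min}+4f_t$, and summing gives the second bound.
\end{proof}

\section{Selection with Unreliable Hazard Estimates}\label{sec:value}
Without the index, no observation can be assigned to a single arm. What remains is that $-\log G_S(x)$ is linear in $a_S$ at each level. We fit one such model per level and use the same cancellation to control the errors.

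\subsection{A Pilot Estimator}
Let $\Xc=\{0,\frac1T,\dots,\frac{T-1}T\}$, and write $\avg$ for the average over $x\in\Xc$. Our algorithms use only the bits $Y_t(x)=\ind[M_t\le x]$ for $x\in\Xc$. Since indices are not used, this grid causes no difficulty with ties. Put
\[
\ell(S)=\avg G_S(x),\qquad B=4\log T,\qquad \Theta=\big\{\theta\in\R^N:T^4e^{-\theta_i}\in[T^4]\text{ for all }i\big\}\subseteq[0,B]^N,
\]
and let $h(x)=(h_1(x),\dots,h_N(x))$.

\begin{lemma}[Rounding]\label{lem:round}
Suppose an algorithm uses only the bits $Y_t(x)$, and $\max_{S\in\Sc}\E\sum_t(\ell(S_t)-\ell(S))\le\overline R$ on every instance with $h(x)\in\Theta$ for all $x\in\Xc$. Then $R(\pi)\le\overline R+3$ on every instance.
\end{lemma}

From now on we assume $h(x)\in\Theta$ for all $x\in\Xc$. At level $x$, the parameter $\theta$ models $Y_\tau(x)$ as a Bernoulli variable with mean $\exp(-a_{S_\tau}^\top\theta)$. Let $\widehat\theta_t(x)$ maximize the likelihood of $(Y_\tau(x))_{\tau<t}$ over the set
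\[
\Theta_t(x)=\{\theta\in\Theta:a_{S_\tau}^\top\theta\le B\text{ for all }\tau<t\text{ with }Y_\tau(x)=1\},
\]
which contains $0$. With $\beta^2=4NB^3$, define
\begin{equation}\label{eq:pilot}
A_t(x)=I+\sum_{\tau<t}Y_\tau(x)\,a_{S_\tau}a_{S_\tau}^\top,\qquad
w_{t,S}(x)=\beta\|a_S\|_{A_t(x)^{-1}},\qquad
g_{t,S}(x)=e^{-a_S^\top\widehat\theta_t(x)} .
\end{equation}
In $A_t(x)$, a round is weighted by the observed bit $Y_\tau(x)$, which stands in for the unknown propensity $G_{S_\tau}(x)$.

\begin{lemma}[Pilot confidence]\label{lem:pilot}
Let $\Ec_t$ be the event that $|a_S^\top(h(x)-\widehat\theta_t(x))|\le w_{t,S}(x)$ for all $S\in\Sc$ and $x\in\Xc$. For any algorithm, $\Pb(\Ec_t)\ge1-2T^{-2}$.
\end{lemma}

\subsection{Neutralizing Bad Estimates}
The width $w_{t,S}(x)$ need never shrink, but its effect on the regret is multiplied by $G_S(x)$. Define
\[
\underline G_{t,S}(x)=g_{t,S}(x)e^{-w_{t,S}(x)},\qquad
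\Psi_{t,S}(x)=G_S(x)\min\{1,w_{t,S}(x)^2\},\qquad
\psi_t(S)=\avg\Psi_{t,S}(x).
\]

\begin{lemma}\label{lem:potential}
For any algorithm, $\E\sum_t\psi_t(S_t)\le\Gamma:=4N^2B^4$. On $\Ec_t$, for all $S$ and $x$,
\[
0\le G_S(x)-\underline G_{t,S}(x)\le2G_S(x)\min\{1,w_{t,S}(x)\}.
\]
\end{lemma}

\begin{algorithm}[ht]
\caption{Levelwise Optimism (value-only feedback)}\label{alg:opt}
\For{$t=1,\dots,T$}{
Compute the pilot quantities \eqref{eq:pilot} for all $x\in\Xc$.\\
Select $S_t\in\arg\min_{S\in\Sc}\avg\underline G_{t,S}(x)$ and observe $M_t$.
}
\end{algorithm}

This already proves the first bound of Theorem~\ref{thm:value}. On $\Ec_t$, every $S\in\Sc$ satisfies
\[
\ell(S_t)-\ell(S)\le\avg\big(G_{S_t}(x)-\underline G_{t,S_t}(x)\big)\le2\sqrt{\psi_t(S_t)}
\]
by Lemma~\ref{lem:potential} and Cauchy--Schwarz. Summing and applying Lemmas~\ref{lem:round}--\ref{lem:potential}, we get $R(\pi)\le2\sqrt{T\Gamma}+4=O(N\sqrt T\log^2T)$.

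\subsection{Correcting the Pilot}
The bound $\sqrt{T\Gamma}$ contains two factors $\sqrt N$, one from the potential argument and one from the radius $\beta$. We now replace the second by $\sqrt{\log|\Sc|}$. The hierarchical elimination of \cite{wen26} would need a computable bound on the error of every surviving set. Our error involves $G_S(x)$, for which we have no useful upper bound when the width is large. We therefore use exponential weights.

Let $\rho=\Gamma^{-1/2}\le\frac12$. Call a pair $(S,x)$ \emph{trusted} in round $t$ if $w_{t,S}(x)\le\rho$. At trusted pairs we linearize around the pilot, and elsewhere we keep the optimistic value:
\begin{equation}\label{eq:features}
\big(m_{t,S}(x),\ \phi_{t,S}(x)\big)=
\begin{cases}
\big(g_{t,S}(x),\ g_{t,S}(x)\,a_S\big)&\text{if $(S,x)$ is trusted},\\
\big(\underline G_{t,S}(x),\ 0\big)&\text{otherwise}.
\end{cases}
\end{equation}
For a distribution $\mu$ on $\Sc$, let $\Sigma_{t,\mu}(x)=\sum_S\mu(S)\phi_{t,S}(x)\phi_{t,S}(x)^\top$. One exploration distribution has to serve all levels at once. The following averaged form of the Kiefer--Wolfowitz theorem \cite{kw60} provides it.

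\begin{lemma}[One design for all levels]\label{lem:design}
There is a distribution $\mu_t$ on $\Sc$ such that, for every $S$, each $\phi_{t,S}(x)$ lies in the range of $\Sigma_{t,\mu_t}(x)$ and $\avg\|\phi_{t,S}(x)\|^2_{\Sigma_{t,\mu_t}(x)^+}\le N$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Exponential Weights with a Corrected Pilot (value-only feedback)}\label{alg:ew}
Set $\eta=\min\{\frac1{8N},\sqrt{\log|\Sc|/(NT)}\}$ and $\gamma=4\eta N$.\\
\For{$t=1,\dots,T$}{
Compute \eqref{eq:pilot}, \eqref{eq:features} and the design $\mu_t$ of Lemma~\ref{lem:design}.\\
Set $p_t(S)\propto\exp(-\eta\sum_{\tau<t}\widehat\ell_\tau(S))$ and $q_t=(1-\gamma)p_t+\gamma\mu_t$.\\
Set $\Sigma_t(x)=\Sigma_{t,q_t}(x)$ and $\kappa_t(S)=\avg\|\phi_{t,S}(x)\|^2_{\Sigma_t(x)^+}$.\\
Draw $S_t\sim q_t$ and observe $M_t$.\\
For every $S\in\Sc$, set
\[
\widehat\ell_t(S)=\avg\Big[m_{t,S}(x)+\phi_{t,S}(x)^\top\Sigma_t(x)^+\phi_{t,S_t}(x)\big(Y_t(x)-g_{t,S_t}(x)\big)\Big]-\eta\kappa_t(S).
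\]
}
\end{algorithm}

The middle term of $\widehat\ell_t$ is an inverse-propensity correction, which removes the first-order error of the pilot. The bonus $-\eta\kappa_t(S)$ absorbs the remaining bias at sets that the learner rarely plays. Let $\E_t$ denote expectation given the history before $S_t$ is drawn, and put $\overline\psi_t=\langle q_t,\psi_t\rangle=\E_t\psi_t(S_t)$.

\begin{lemma}[Bias and variance]\label{lem:bv}
In every round, $|\widehat\ell_t(S)|\le1/\eta$ for all $S$, $\langle p_t,\kappa_t\rangle\le2N$, and $\E_t\langle p_t,\widehat\ell_t^{\,2}\rangle\le10N$. On $\Ec_t$, every $S\in\Sc$ satisfies
\[
-\frac{2\psi_t(S)}\rho-2\eta\kappa_t(S)-\frac{\rho^2\overline\psi_t}{4\eta}\ \le\ \E_t\widehat\ell_t(S)-\ell(S)\ \le\ \frac{\rho^2\overline\psi_t}{4\eta}.
\]
\end{lemma}

The upper estimate has no term that depends on $S$. The terms that do depend on $S$ will be averaged over the learner's own distribution, where Lemma~\ref{lem:potential} controls them.

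\subsection{Regret Analysis}
We now prove the second bound of Theorem~\ref{thm:value}. Fix $S\in\Sc$, and let $D_t=\langle p_t,\widehat\ell_t\rangle-\widehat\ell_t(S)$. Since $\gamma\le\frac12$, we have $p_t\le2q_t$. On $\Ec_t$, which is determined before round $t$, Lemma~\ref{lem:bv} gives
\[
\langle p_t,\ell\rangle-\ell(S)\le\E_tD_t+\frac{4\overline\psi_t}\rho+4\eta N+\frac{\rho^2\overline\psi_t}{2\eta}.
\]
Off $\Ec_t$, the left side is at most $1\le\E_tD_t+1+2/\eta$. Also $\E_t\ell(S_t)\le\langle p_t,\ell\rangle+\gamma$. Therefore
\begin{align*}
\E\sum_{t=1}^T\big(\ell(S_t)-\ell(S)\big)
&\overset{\text{(a)}}\le\E\sum_{t=1}^TD_t+8\eta NT+\frac{4\Gamma}\rho+\frac{\rho^2\Gamma}{2\eta}+\frac2T\Big(1+\frac2\eta\Big)\\
&\overset{\text{(b)}}\le\frac{\log|\Sc|+2}\eta+18\eta NT+4\Gamma^{3/2}+1 .
\end{align*}
Step (a) uses Lemmas~\ref{lem:pilot} and~\ref{lem:potential}. Step (b) uses Lemmas~\ref{lem:bv} and~\ref{lem:hedge}, together with $\rho^2\Gamma=1$ and $T\ge3$. Since $\log2\le\log|\Sc|\le N$, the choice of $\eta$ makes the right side $O(\sqrt{NT\log|\Sc|}+N^3\log^6T)$. Lemma~\ref{lem:round} completes the proof. \qed

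\section{Practical Implementations}\label{sec:practice}
Each round of Algorithm~\ref{alg:index} needs sorting and one oracle call on distributions with at most $T$ atoms each. Under a cardinality constraint, the offline problem is NP-hard, but the greedy algorithm achieves $\alpha=1-1/e$, and there is a polynomial-time approximation scheme; see \cite{chen16}. Either oracle makes Algorithm~\ref{alg:index} run in polynomial time, with the approximate guarantee of Theorem~\ref{thm:index}.

Algorithms~\ref{alg:opt} and~\ref{alg:ew} enumerate $\Sc$ and $\Theta$. They establish the statistical rate and are not computationally efficient.

\section{Conclusion}
Regret of order $\sqrt T$ is attainable in $K$-max bandits for all outcome distributions, even when only the maximum is observed. Hiding the losers' outcomes costs at most a logarithm. Hiding the winner's identity as well costs a factor $\sqrt K$ over long horizons. Both upper bounds rest on one fact: the probability that a level is observed equals the weight with which its estimation error enters the reward. Under value-only feedback, two questions remain. One is whether the additive term $\widetilde O(N^3)$ can be removed, and the other is whether the optimal rate can be reached with an offline oracle.

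\appendix

\section{Proof of Lemma~\ref{lem:hazard}}
\begin{proof}
Write $u=h_i(x)$, $n=n_{t,i}(x)$ and $\widehat h=\widehat h_{t,i}(x)$. If $u=0$, then $\widehat h=0$ almost surely and the claim holds. If $u>L$, then $\Pb(n\ge1)\le TF_i(x)\le T^{-7}$. So assume $0<u\le L$.

\emph{Step 1: reduction to censored exponential variables.}
For the analysis only, give each outcome a mark $Z_{\tau,j}=(X_{\tau,j},-j,U_{\tau,j})$, where the $U_{\tau,j}$ are independent and uniform on $[0,1]$. Order marks lexicographically. By Assumption~\ref{as:tie}, the winner of round $\tau$ has the largest mark $Z_\tau$ among the selected arms. We may compute the ranks by sorting the marks $Z_\tau$.

Let $H(z)=-\log\Pb(Z_{1,i}\le z)$, a nonincreasing function, and put $E_\tau=H(Z_{\tau,i})$. With $X=X_{\tau,i}$, we have
\[
e^{-E_\tau}=F_i(X-)+U_{\tau,i}\big(F_i(X)-F_i(X-)\big),
\]
which is uniform on $[0,1]$ \cite{rusch09}. So $E_\tau$ is a standard exponential variable. By independence, almost surely each $E_\tau$ differs from $u$ and from every $H(Z_{\sigma,j})$ with $(\sigma,j)\ne(\tau,i)$.

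Define the censoring time $C_\tau=\min_{j\in S_\tau\setminus\{i\}}H(Z_{\tau,j})$ if $i\in S_\tau$, with an empty minimum equal to $\infty$. Put $C_\tau=0$ if $i\notin S_\tau$. Given the past and $C_\tau$, the variable $E_\tau$ is still standard exponential. Let
\[
V_\tau=\min\{E_\tau,C_\tau\},\qquad y(v)=\#\{\tau<t:V_\tau\ge v\}\quad(v>0).
\]
Note that $V_\tau=H(Z_\tau)$ when $i\in S_\tau$. Since $H$ is monotone, the following hold almost surely for $\tau<t$:
\begin{itemize}
\item $I_\tau=i$ if and only if $E_\tau<C_\tau$, and in that case $\rk_{t,i}(\tau)=y(E_\tau)$;
\item $X_{\tau,i}>x$ if and only if $E_\tau\le u$;
\item if $i\in S_\tau$ and $M_\tau\le x$, then $V_\tau\ge u$. Hence $y(v)\ge n$ on $(0,u]$.
\end{itemize}
Define two measures on $(0,u]$ by
\[
D(J)=\#\{\tau<t:E_\tau<C_\tau,\ E_\tau\in J\},\qquad \Lambda(J)=\int_Jy(v)\,dv .
\]
When $n\ge1$, we obtain $\widehat h=\int_{(0,u]}y^{-1}dD$ and $u=\int_{(0,u]}y^{-1}d\Lambda$.

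\emph{Step 2: concentration on intervals.}
For a fixed interval $J\subseteq(0,u]$ and a fixed $\lambda\in\R$,
\begin{equation}\label{eq:mg}
\E\exp\big(\lambda D(J)-(e^\lambda-1)\Lambda(J)\big)=1 .
\end{equation}
Indeed, round $\tau$ contributes the factor
\[
\exp\big(\lambda\ind[E_\tau\in J,\,E_\tau<C_\tau]-(e^\lambda-1)\,|J\cap(0,V_\tau]|\big).
\]
Given the past and $C_\tau$, this is the density, with respect to the law of $E_\tau$, of a variable whose hazard rate is $e^\lambda$ on $J\cap(0,C_\tau)$ and $1$ elsewhere. Its conditional mean is therefore one.

Let $\lambda_k=\min\{1,\sqrt{L/(ku)}\}$. Apply Markov's inequality to \eqref{eq:mg} with $\lambda=\pm\lambda_k$ for all $k\in[T]$, and with $J=(j/T,u]$ for all integers $0\le j\le Tu$. Use $e^\lambda-1\le\lambda+\lambda^2$ for $|\lambda|\le1$. Except with probability $2T(TL+1)e^{-L}\le T^{-3}$, all these $k$ and $J$ satisfy
\[
|D(J)-\Lambda(J)|\le\lambda_k\Lambda(J)+L/\lambda_k .
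\]
Any interval $J=(v,u]$ with $0\le v<u$ lies between two such intervals (the inner one possibly empty) whose lengths differ by at most $1/T$. Their $\Lambda$-measures differ by at most $1$, because $y\le T$. Hence, whenever $\Lambda(J)\le ku$,
\begin{equation}\label{eq:interval}
|D(J)-\Lambda(J)|\le\lambda_kku+L/\lambda_k+2\le2\sqrt{Lku}+2L .
\end{equation}

\emph{Step 3: splitting by the number of observations.}
Suppose $n\ge1$. Let $J_k=\{v\in(0,u]:y(v)\le k\}$. This set is empty or of the form $(v,u]$, it is empty for $k<n$, and $\Lambda(J_k)\le ku$. So $J_k$ satisfies the final bound in \eqref{eq:interval}. This remains true for $k>T$, since then $J_k=J_T$. From $\frac1y=\sum_{k\ge y}\frac1{k(k+1)}$ we get
\[
|\widehat h-u|=\Big|\sum_{k\ge n}\frac{D(J_k)-\Lambda(J_k)}{k(k+1)}\Big|\le4\sqrt{\frac{Lu}n}+\frac{2L}n ,
\]
where we used $\frac1{\sqrt k(k+1)}\le\frac2{\sqrt k}-\frac2{\sqrt{k+1}}$. With $s=L/n$, this implies $(\sqrt u-2\sqrt s)^2\le\widehat h+6s$ and $\widehat h\le(\sqrt u+2\sqrt s)^2$. Therefore $\sqrt u\le\sqrt{\widehat h}+5\sqrt s\le\sqrt u+7\sqrt s$, as claimed.
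\end{proof}

\section{Proof of Lemma~\ref{lem:W}}
\begin{proof}
Given the past and $S_t$, the event $M_t\le x$ has probability $G_{S_t}(x)$. Thus
\[
\E\sum_tW_t(x)=\sum_{i=1}^N\E\sum_t\frac{\ind[i\in S_t,\ M_t\le x]}{n_{t,i}(x)+1}\le N(1+\log T),
\]
because the counter $n_{t,i}(x)$ increases exactly when the indicator equals one.

For the second claim, drop $t$ and $x$ from the notation. We have $\overline h_i\ge h_i$ for all $i$, so $\overline G_S\le G_S$ for all $S$. Now let $S=S_t$, and assume $G_S>0$, since otherwise there is nothing to prove. If $n_i=0$ for some $i\in S$, then $G_S-\overline G_S\le G_S\le W$. Otherwise, let $s=\sum_{i\in S}L/n_i$, so that $G_Ss\le2LW$. By Cauchy--Schwarz,
\[
G_S-\overline G_S\le G_S\sum_{i\in S}(\overline h_i-h_i)\le14\sqrt{\Big(G_S\sum_{i\in S}h_i\Big)(G_Ss)}+49G_Ss .
\]
Finally, $G_S\sum_{i\in S}h_i=-G_S\log G_S\le\frac12$. This last step is what removes the dependence on $K$.
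\end{proof}

\section{Proof of Lemma~\ref{lem:round}}
\begin{proof}
Since $G_S$ is nondecreasing, $\ell(S)\le\int_0^1G_S\le\ell(S)+1/T$. So $R(\pi)\le\E\sum_t(\ell(S_t)-\ell(S^*))+1$.

Define a rounded instance by $F_i'(x)=T^{-4}\max\{1,\lceil T^4F_i(x)\rceil\}$ for $x\in\Xc$, with the remaining mass placed at $1$. Its hazard vectors lie in $\Theta$, and $0\le F_i'-F_i\le T^{-4}$ on $\Xc$. Its loss function $\ell'$ satisfies $0\le\ell'-\ell\le KT^{-4}\le1/T$. Replacing $\ell$ by $\ell'$ therefore costs at most $1$.

Generate both instances from the same uniform variables through their inverse CDFs. All bits $\ind[X_{t,i}\le x]$ with $x\in\Xc$ agree, except with probability $T\cdot N\cdot T\cdot T^{-4}\le1/T$. When they agree, the two runs of the algorithm select the same sets. Since $\sum_t\ell'(S_t)\in[0,T]$, its expectations in the two runs differ by at most $1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:pilot}}
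\begin{proof}
We use the square-root likelihood argument of \cite{zhang06}, with an extra factor that produces the observable matrix $A_t(x)$. Fix $x\in\Xc$ and $\theta\in\Theta$, and drop $x$ from the notation. Let $P_{\theta,\tau}$ be the Bernoulli law with mean $e^{-a_{S_\tau}^\top\theta}$. Put
\[
\Delta_\tau=a_{S_\tau}^\top(h-\theta),\qquad
\xi_\tau=\sqrt{\frac{P_{\theta,\tau}(Y_\tau)}{P_{h,\tau}(Y_\tau)}}\,\Big(1+\frac{\Delta_\tau^2}8\Big)^{Y_\tau}.
\]
Write $G=P_{h,\tau}(1)$ and $G'=P_{\theta,\tau}(1)$. Given the past and $S_\tau$, the mean of $\xi_\tau$ is
\[
\sqrt{GG'}\Big(1+\frac{\Delta_\tau^2}8\Big)+\sqrt{(1-G)(1-G')}\le\sqrt{GG'}\cosh\frac{\Delta_\tau}2+1-\frac{G+G'}2=1 .
\]
By Markov's inequality and a union bound, with probability at least $1-T^{-2}$,
\[
\sum_{\tau<t}\log\xi_\tau\le\log(|\Theta|T^3)\le2NB\qquad\text{for all $x\in\Xc$ and $\theta\in\Theta$.}
\]
Next, for each $\tau$ and $x$, the probability that both $Y_\tau(x)=1$ and $a_{S_\tau}^\top h(x)>B$ is at most $T^{-4}$. So $h(x)\in\Theta_t(x)$ for all $x$, with probability at least $1-T^{-2}$.

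Suppose both events hold, and take $\theta=\widehat\theta_t$. Its likelihood is at least that of $h$, so
\[
\sum_{\tau<t}Y_\tau\log(1+\Delta_\tau^2/8)\le2NB .
\]
When $Y_\tau=1$, both $a_{S_\tau}^\top h$ and $a_{S_\tau}^\top\theta$ lie in $[0,B]$. Then $|\Delta_\tau|\le B$, and $\log(1+\Delta_\tau^2/8)\ge\Delta_\tau^2/(8+B^2)$. Since $B\ge4$,
\[
\|h-\widehat\theta_t\|_{A_t}^2\le NB^2+2NB(8+B^2)\le4NB^3=\beta^2 .
\]
Cauchy--Schwarz now gives $\Ec_t$.
\end{proof}

\section{Proof of Lemma~\ref{lem:potential}}
\begin{proof}
Fix $x$. The conditional mean of $Y_t(x)$ is $G_{S_t}(x)$, and $\beta\ge1$. Lemma~\ref{lem:ellip} with $z_t=Y_t(x)a_{S_t}$ gives
\[
\E\sum_t\Psi_{t,S_t}(x)\le\beta^2\,\E\sum_t\min\big\{1,\|z_t\|^2_{A_t(x)^{-1}}\big\}\le2\beta^2N\log(1+T)\le\beta^2NB=\Gamma .
\]
Averaging over $x$ proves the first claim. On $\Ec_t$ we have $G_Se^{-2w_{t,S}}\le\underline G_{t,S}\le G_S$ at every level. The second claim follows from $1-e^{-2w}\le2\min\{1,w\}$.
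\end{proof}

\section{Proof of Lemma~\ref{lem:design}}
\begin{proof}
Let $U_x$ be the span of $\{\phi_{t,S}(x):S\in\Sc\}$. Let $f(\mu)=\avg\log\det(\Sigma_{t,\mu}(x)|_{U_x})$, where the determinant on the zero space is $1$. The function $f$ is upper semicontinuous on the simplex and finite at the uniform distribution. So it has a maximizer $\mu_t$, and at this maximizer every $\Sigma_{t,\mu_t}(x)$ is invertible on $U_x$. The derivative of $f$ at $\mu_t$ in the direction of the point mass at $S$ is
\[
\avg\Big(\|\phi_{t,S}(x)\|^2_{\Sigma_{t,\mu_t}(x)^+}-\dim U_x\Big).
\]
It is nonpositive by optimality, and $\dim U_x\le N$.
\end{proof}

\section{Proof of Lemma~\ref{lem:bv}}
\begin{proof}
We drop $t$ from the notation, and also $x$ when the level is fixed.

\emph{Range and variance.}
The matrices $\Sigma$ and $\Sigma_\mu$ have the same range, which contains every $\phi_S$, and $\Sigma\succeq\gamma\Sigma_\mu$. Lemma~\ref{lem:design} thus gives $\kappa(S)\le N/\gamma=1/(4\eta)$. We have $m_S\in[0,1]$ and $|Y-g_{S_t}|\le1$. By Cauchy--Schwarz and $\eta\le\frac18$,
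\[
|\widehat\ell(S)|\le1+\sqrt{\kappa(S)\kappa(S_t)}+\eta\kappa(S)\le\frac54+\frac1{4\eta}\le\frac1\eta .
\]
At each level, $\sum_Sq(S)\|\phi_S\|_{\Sigma^+}^2$ equals the rank of $\Sigma$. Since $p\le2q$, it follows that $\langle p,\kappa\rangle\le2N$. Moreover,
\begin{equation}\label{eq:lev}
\sum_{S'}q(S')\big(\phi_S^\top\Sigma^+\phi_{S'}\big)^2=\|\phi_S\|_{\Sigma^+}^2 .
\end{equation}
Jensen's inequality over the levels then gives $\E_t\widehat\ell(S)^2\le3(1+\kappa(S)+\frac1{16})$. Hence $\E_t\langle p,\widehat\ell^{\,2}\rangle\le10N$.

\emph{The remainder.}
Suppose $\Ec_t$ holds, and fix a level. Put $v=h-\widehat\theta$, $\Delta_S=a_S^\top v$ and
\[
e_S=G_S-m_S+\phi_S^\top v .
\]
If $(S,x)$ is trusted, then $g_S=G_Se^{\Delta_S}$ and $|\Delta_S|\le w_S\le\rho\le\frac12$. So
\[
e_S=G_S\big(1-e^{\Delta_S}+\Delta_Se^{\Delta_S}\big)=G_S\int_0^{\Delta_S}ze^z\,dz\ \in\ [0,\,G_S\Delta_S^2].
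\]
In this case $0\le e_S\le\Psi_S$ and $e_S^2\le\rho^2\Psi_S$. If $(S,x)$ is not trusted, then $e_S=G_S-\underline G_S$ and $w_S>\rho$. Lemma~\ref{lem:potential} gives $0\le e_S\le2G_S\min\{1,w_S\}\le2\Psi_S/\rho$. In both cases,
\begin{equation}\label{eq:rem}
0\le e_S\le2\Psi_S/\rho .
\end{equation}

\emph{Bias.}
We have $\phi_{S'}=0$ at untrusted pairs and $m_{S'}=g_{S'}$ at trusted ones. Therefore
\[
\E_t\big[\phi_{S_t}(Y-g_{S_t})\big]=\sum_{S'}q(S')\phi_{S'}\big(e_{S'}-\phi_{S'}^\top v\big)=-\Sigma v+\sum_{S'}q(S')\phi_{S'}e_{S'} .
\]
Since $\phi_S^\top\Sigma^+\Sigma=\phi_S^\top$, the bracket in the definition of $\widehat\ell(S)$ has conditional mean $G_S-e_S+b_S$, where
\[
b_S=\sum_{S':\,(S',x)\text{ trusted}}q(S')\big(\phi_S^\top\Sigma^+\phi_{S'}\big)e_{S'} .
\]
By Cauchy--Schwarz, \eqref{eq:lev} and $e_{S'}^2\le\rho^2\Psi_{S'}$,
\[
|b_S|\le\|\phi_S\|_{\Sigma^+}\,\rho\sqrt{\sum_{S'}q(S')\Psi_{S'}}\le\eta\|\phi_S\|_{\Sigma^+}^2+\frac{\rho^2}{4\eta}\sum_{S'}q(S')\Psi_{S'} .
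\]
Averaging over the levels gives
\[
\E_t\widehat\ell(S)-\ell(S)=-\avg e_S+\avg b_S-\eta\kappa(S),\qquad
|\avg b_S|\le\eta\kappa(S)+\frac{\rho^2\overline\psi}{4\eta}.
\]
Together with \eqref{eq:rem}, this proves both inequalities.
\end{proof}

\section{Proof of Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The proof is a change of measure, one arm at a time. Let $\nu=1$ in case (a) and $\nu=K$ in case (b). Set
\[
\delta=\min\Big\{1,\frac14\sqrt{\frac{\nu N}T}\Big\},\qquad \epsilon=\frac K{8N}\le\frac1{16}.
\]
Draw $s_1,\dots,s_N$ independently from $\mathrm{Bern}(\epsilon)$, and write $|s|=\sum_is_i$. Given $s$, arm $i$ is Bernoulli with mean $1-e^{-\lambda_i}$, where $\lambda_i=(1+\delta s_i)/K$. Below, $\E$ includes the draw of $s$.

Write $\lambda(S)=\sum_{i\in S}\lambda_i\le2$, so that $r(S)=1-e^{-\lambda(S)}$. The best set has $\lambda(S^*)=1+\delta\min\{K,|s|\}/K$. Every $S\in\Sc$ has $\lambda(S)\le1+\frac\delta K\sum_{i\in S}s_i$. Let $T_i$ be the number of rounds with $i\in S_t$. The regret averaged over $s$ is then at least
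\begin{equation}\label{eq:bayes}
\frac{\delta}{e^2K}\Big(T\,\E\min\{K,|s|\}-\sum_{i=1}^N\E[s_iT_i]\Big).
\end{equation}
Every integer $z\ge0$ satisfies $\min\{K,z\}\ge z-z(z-1)/K$. Hence
\[
\E\min\{K,|s|\}\ge N\epsilon-\frac{(N\epsilon)^2}K=\frac78N\epsilon .
\]

It remains to bound the sum in \eqref{eq:bayes}. Let $P_i^0$ and $P_i^1$ be the joint laws of $(s_j)_{j\ne i}$ and the history, given $s_i=0$ and $s_i=1$. A Bernoulli variable with mean $1-e^{-u}$ is the indicator that a Poisson variable with mean $u$ is positive. By data processing,
\[
\KL\big(\mathrm{Bern}(1-e^{-u})\,\big\|\,\mathrm{Bern}(1-e^{-u-c})\big)\le c-u\log\Big(1+\frac cu\Big)\le\frac{c^2}{2u}.
\]
Apply this with $c=\delta/K$ to a round with $i\in S_t$. In case (a), only the outcome of arm $i$ changes its law, and $u=1/K$. In case (b), the observation is $M_t$, and $u=\lambda(S_t)\ge|S_t|/K$. In both cases the round contributes at most $\delta^2/(2\nu|S_t|)$ to $\KL(P_i^0\|P_i^1)$. Rounds with $i\notin S_t$ contribute nothing.

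For any nonnegative variable $Z$, we have $\E[Z\mid s_i=0]\le\E[Z]/(1-\epsilon)$. With the chain rule, this gives
\[
\sum_i\KL(P_i^0\|P_i^1)\le\frac{T\delta^2}{2\nu(1-\epsilon)}\le\frac N{30},\qquad
\sum_i\E[T_i\mid s_i=0]\le\frac{KT}{1-\epsilon}\le\frac8{15}NT .
\]
By Pinsker's inequality and Cauchy--Schwarz,
\[
\sum_i\E[s_iT_i]\le\epsilon\sum_i\Big(\E[T_i\mid s_i=0]+T\sqrt{\KL(P_i^0\|P_i^1)/2}\Big)\le N\epsilon T\Big(\frac8{15}+\frac1{\sqrt{60}}\Big).
\]
Since $\frac78-\frac8{15}-\frac1{\sqrt{60}}\ge\frac16$ and $N\epsilon=K/8$, the quantity \eqref{eq:bayes} is at least $\delta T/(48e^2)$. Some value of $s$ attains this average, and $\delta T\ge\frac14\min\{T,\sqrt{\nu NT}\}$.
\end{proof}

\section{Auxiliary Lemmata}

\begin{lemma}[Exponential weights; see, e.g., \cite{bubeck12}]\label{lem:hedge}
Let $y_1,\dots,y_T:\Sc\to\R$ satisfy $|\eta y_t|\le1$, and let $p_t(S)\propto\exp(-\eta\sum_{\tau<t}y_\tau(S))$. For every $S\in\Sc$,
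\[
\sum_{t=1}^T\big(\langle p_t,y_t\rangle-y_t(S)\big)\le\frac{\log|\Sc|}\eta+\eta\sum_{t=1}^T\langle p_t,y_t^2\rangle .
\]
\end{lemma}

\begin{lemma}[Elliptical potential; Lemma 11 of \cite{abbasi11}]\label{lem:ellip}
Let $z_1,\dots,z_T\in\R^N$ satisfy $\|z_t\|_2^2\le K$, and let $A_t=I+\sum_{\tau<t}z_\tau z_\tau^\top$. Then
\[
\sum_{t=1}^T\min\big\{1,\|z_t\|^2_{A_t^{-1}}\big\}\le2N\log\Big(1+\frac{TK}N\Big).
\]
\end{lemma}

\end{document}
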